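# Superballistic spreading of wave packets with any exponent, and its earliest onset

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the variance of a wave packet on a static one-dimensional lattice can follow $M(t)\propto t^\nu$ with any real $\nu>2$, to any accuracy and over any number of decades. If the law is to last from $t_{\rm on}$ to $R\,t_{\rm on}$, the earliest possible onset is of order $1$ for $\nu<4$, $\sqrt{\ln R}$ for $\nu=4$, and $R^{(\nu-4)/2}$ for $\nu>4$. With uniform hopping and a bounded potential it is $R^{(\nu-2)/2}$ up to logarithms, and a sample of $O(\ln^2R)$ sites between perfect leads suffices.

---

A particle released from one site of a one-dimensional (1D) or quasi-1D lattice evolves according to

$$
i\,\frac{dc_n}{dt}=\sum_{|m-n|\le b}H_{nm}c_m,\qquad c_n(0)=\delta_{n0}, \tag{1}
$$

with a bounded, time-independent Hermitian $H$. Its spreading is measured by the variance

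$$
M(t)=\sum_n n^2|c_n(t)|^2 . \tag{2}
$$

Let $X$ be the position operator and $v=\sup_n\sum_m|n-m||H_{nm}|$. Since $\|[H,X]\|\le v$, one has the ballistic bound $M(t)\le v^2t^2$ [1]. Growth $M\propto t^\nu$ with $\nu>2$ can therefore only be transient.

Hufnagel, Ketzmerick, Kottos, and Geisel [2] found that such transients can be parametrically long. Using a point-source model and numerics, they obtained $2<\nu\le3$ between the times $\Gamma^{-1/\nu}$ and $\Gamma^{-1}$ for a sample that leaks into its leads at the rate $\Gamma$. The effect was later observed in photonic lattices [3]. Zhang *et al.* [4] fitted exponents up to $4.7$ to numerical data and interpreted them by assuming a nonlinear leakage law. Nguyen *et al.* [5] reported fitted exponents above $6$. Fast transients also occur in driven systems [6]. To our knowledge, it has remained open whether exponents above $3$ in Eq. (1) can persist over arbitrarily many decades, and how early a superballistic law can begin.

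In this paper we answer both questions. Fix $\nu>2$ and a tolerance $K>1$, which may be arbitrarily close to $1$. We ask that, for some $A>0$,

$$
\frac1K\le\frac{M(t)}{A\,t^\nu}\le K\qquad\text{for all}\quad t_{\rm on}\le t\le t_{\rm off}=R\,t_{\rm on}, \tag{3}
$$

where $t_{\rm on}\ge1$ and $R\ge2$. No average over time or samples is taken. The relevant time scale is

$$
\tau_\nu(R)=\begin{cases}1,&2<\nu<4,\\ \sqrt{\ln R},&\nu=4,\\ R^{(\nu-4)/2},&\nu>4.\end{cases} \tag{4}
$$

We prove four statements.

**(A)** On every lattice, Eq. (3) implies $t_{\rm on}\ge c\,\tau_\nu(R)$, with $c=c(\nu,K,b,v)>0$.

**(B)** There is $C=C(\nu,K)$ such that, for all $R\ge2$ and $t_{\rm on}\ge C\tau_\nu(R)$, Eq. (3) holds on some nearest-neighbor chain without potential. Its hoppings lie in $(0,2]$ and equal $1$ outside a finite sample.

**(C)** On a nearest-neighbor chain with unit hopping and $|H_{nn}|\le W$, Eq. (3) implies $t_{\rm on}\ge c\,R^{(\nu-2)/2}$, with $c=c(\nu,K,W)>0$.

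**(D)** There is $W=W(\nu,K)$ such that, for all large $R$, Eq. (3) holds on such a chain with $t_{\rm on}=R^{(\nu-2)/2}\ln^3R$. The potential vanishes outside a sample of $O(\ln^2R)$ sites.

With $\Gamma=1/t_{\rm off}$, statements (C) and (D) give $t_{\rm on}\sim\Gamma^{-(\nu-2)/\nu}$ up to logarithms. This agrees with Ref. [2] at $\nu=3$, is parametrically earlier for $\nu<3$, and extends to all $\nu>3$. If weak bonds are allowed, (A) and (B) single out $\nu=4$. Precisely the exponents below $4$ can last from a fixed microscopic time over arbitrarily many decades.

The point-source picture [2] is a useful guide, although the proofs do not rely on it. A flux $j(t)$ that leaves the sample at a fixed speed gives $M(t)\propto\int_0^t(t-t')^2j(t')\,dt'$. A resonance pole of order $k$ emits $j\propto t^{2k-2}e^{-2\gamma t}$ (cf. Ref. [7]), which suggests $\nu=2k+1$. To reach the exponents in between, we use a fractional power of a Lorentzian line in (B), and many poles of order $k$ with a power-law distribution of widths in (D). Below, $c$ and $C$ denote positive constants independent of $R$ and $t$, and auxiliary symbols are local to each proof.

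We begin with (A). It follows from an inequality that holds on every lattice and for every $s>0$:

$$
\sum_{k=0}^\infty16^{-k}M(2^ks)\le25\,(b+vs)^2M(s). \tag{5}
$$

Indeed, taking $s=t_{\rm on}$ and using Eq. (3) gives $\sum_{k\le\log_2R}2^{(\nu-4)k}\le25K^2(b+v)^2t_{\rm on}^2$, which is (A).

To prove Eq. (5) we need a light-cone estimate. Let $\psi=e^{-iHt}f$ and $w_n=(|n|-vt)_+$. Equation (1) gives

$$
\frac{d}{dt}\sum_nw_n^2|\psi_n|^2\le-2v\sum_nw_n|\psi_n|^2+\sum_{n,m}|n-m||H_{nm}|(w_n+w_m)|\psi_n||\psi_m| .
$$

The last sum is at most $v\sum_n(2w_n+b)|\psi_n|^2$. Hence

$$
\|(|X|-vt)_+e^{-iHt}f\|^2\le\|Xf\|^2+vbt\,\|f\|^2. \tag{6}
$$

Let $U$ be $e^{-iHs}$ times a phase, chosen so that $u=\langle\delta_0,U\delta_0\rangle\ge0$, and put $f=(U-1)\delta_0$. Then $\|Xf\|^2=M(s)$ and $\|f\|^2=2(1-u)\le2(1-u^2)\le2M(s)$. Define

$$
g_k=2^{-k}(U^{2^k}-1)\delta_0=2^{-k}\sum_{0\le j<2^k}U^jf,\qquad d_k=g_{k+1}-g_k .
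$$

We have $g_{k+1}=\frac12(U^{2^k}+1)g_k$ and $d_k=\frac12(U^{2^k}-1)g_k$, so $\|g_{k+1}\|^2+\|d_k\|^2=\|g_k\|^2$. This yields the square-function bound $\sum_k\|d_k\|^2\le2M(s)$, of a type familiar from ergodic theory [8].

Each $d_k$ is a combination of the vectors $U^jf$, $j<2^{k+1}$, with coefficients whose moduli sum to $1$. Equation (6) therefore gives

$$
\|Xd_k\|\le2^{k+1}vs\,\|d_k\|+\sqrt{(1+2^{k+2}vbs)M(s)} .
$$

The numbers $y_k=2^{-k}\|Xg_k\|=4^{-k}\sqrt{M(2^ks)}$ obey $y_{k+1}\le y_k/2+2^{-k-1}\|Xd_k\|$. Taking $\ell^2$ norms in $k$, we find

$$
\|y\|\le2\Big(1+\sqrt2\,vs+\sqrt{\tfrac13+2vbs}\Big)\sqrt{M(s)}\le5(b+vs)\sqrt{M(s)},
$$

which is Eq. (5).

Statement (C) is elementary. Suppose that $M\le\eta^2<1$ on the interval of length $\Delta=1/(2W+4)$ that starts at $t_{\rm on}$. Since $|c_0|\ge1-\eta$ there and $|\dot c_0|\le W+2$, we have $|\int c_0\,dt|\ge\Delta(3/4-\eta)$. Integrating $i\dot c_1=c_0+H_{11}c_1+c_2$ bounds the same quantity by $2\eta+\Delta(W+1)\eta$. Thus $\eta\ge c(W)$, and so $At_{\rm on}^\nu\ge c$. The ballistic bound gives $At_{\rm off}^\nu\le4Kt_{\rm off}^2$. Dividing the two inequalities proves (C).

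We turn to (B). An even probability measure $\mu$ on $[-2,2]$ with a positive density in the interior defines a half-infinite chain without potential. Its hoppings $a_n\in(0,2]$ are the recurrence coefficients of the orthonormal polynomials $P_n$ of $\mu$, and $c_n(t)=\int e^{-iEt}P_n\,d\mu$. Reflecting the chain about the origin, with $H_{0,\pm1}=a_0/\sqrt2$, gives a chain on the whole line with the same $M(t)$. Parseval's identity yields

$$
M(t)=\sum_{N\ge0}(2N+1)\,\mathcal E_N(\mu),\qquad \mathcal E_N(\mu)=\min_{\deg q\le N}\int|e^{-iEt}-q(E)|^2d\mu . \tag{7}
$$

The analogous formula for the first moment is known for Krylov complexity [9]. We use the fact that $\mathcal E_N$ is monotone and homogeneous in $\mu$.

Put $\beta=\nu-2$, $p=\lfloor\beta/2\rfloor$, and

$$
d\mu_\gamma=\frac{\sqrt{4-E^2}}{(E^2+\gamma^2)^{(\beta+1)/2}}\,dE,\qquad \mathcal M_\gamma(t)=\sum_{N\ge p}(2N+1)\,\mathcal E_N(\mu_\gamma). \tag{8}
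$$

Normalizing $\mu_\gamma$ only changes $A$. We claim that there is $c_\nu>0$ such that

$$
\mathcal M_\gamma(t)=c_\nu t^\nu\,[1+o(1)]\qquad\text{as}\quad t\to\infty,\ \ \gamma t\to0 . \tag{9}
$$

Consider first $\gamma=0$. The measure $\mu_0$ is infinite, and a polynomial has a finite error only if it agrees with $e^{-iEt}$ to order $p$ at $E=0$. The problem thus reduces to approximating

$$
h_t(E)=t^{p+1}h(Et),\qquad h(y)=y^{-p-1}\Big(e^{-iy}-\sum_{j=0}^p\frac{(-iy)^j}{j!}\Big),
$$

with the weight $w=|E|^\lambda\sqrt{4-E^2}$, where $\lambda=2p+1-\beta\in(-1,1]$. If $\hat h_n$ are the coefficients of $h_t$ in the orthonormal polynomials of $w$, then

$$
\mathcal M_0(t)=\sum_{n\ge0}[(n+p+1)^2-p^2]\,|\hat h_n|^2 .
$$

These generalized Gegenbauer polynomials [10] are eigenfunctions of

$$
\mathcal Lf=-w^{-1}[(4-E^2)wf']'+4\lambda f_{\rm odd}/E^2
$$

with eigenvalues $n(n+2+\lambda)$. To see this, note that $\mathcal L$ is symmetric in $L^2(w\,dE)$ on entire functions, and that it maps $E^n$ to $n(n+2+\lambda)E^n$ plus a polynomial of lower degree. Integrating by parts and substituting $y=Et$, we obtain

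$$
\sum_nn(n+2+\lambda)|\hat h_n|^2=t^\nu\int_{-2t}^{2t}\Big[\Big(4-\frac{y^2}{t^2}\Big)|h'|^2+4\lambda\frac{|h_{\rm odd}|^2}{y^2}\Big]|y|^\lambda\sqrt{4-\frac{y^2}{t^2}}\;dy .
$$

At infinity $h=O(|y|^{-1})$ and $h'=O(|y|^{-p-1}+|y|^{-2})$. By dominated convergence and one more integration by parts, the integral tends to

$$
c_\nu=8\int_{-\infty}^\infty\big|h'+\lambda h_{\rm odd}/y\big|^2\,|y|^\lambda\,dy\in(0,\infty). \tag{10}
$$

Also $\sum_n|\hat h_n|^2=O(t^\beta\ln t)$. By the Cauchy–Schwarz inequality the terms of lower order in $n$ are $o(t^\nu)$, and Eq. (9) holds for $\gamma=0$.

For $\gamma>0$ the upper bound in Eq. (9) follows from $\mu_\gamma\le\mu_0$. For the lower bound we use

$$
\Phi_m(E)=\frac{\sin m\theta}{m\sin\theta},\qquad E=2\sin\theta,\quad m\text{ odd}.
$$

This is a polynomial of degree $m-1$, with $\Phi_m(0)=1$ and $|\Phi_m|\le\min(1,2/|mE|)$ on $[-2,2]$. On the complex disc $|E|\le1/t$ it is uniformly bounded for $m\le7t$, and bounded away from zero for $m\le t$.

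For $p\le N\le6t$ put $q_j=(Et)^j$ for $j<p$, and $q_p=(Et)^p\Phi_m$, where $m$ is the largest odd integer not exceeding $N-p+1$. These polynomials have degree at most $N$ and equal $(Et)^j+O(|Et|^{p+1})$ on the disc. For each fixed $\xi>0$ they satisfy

$$
\int_{|E|>\xi/t}|q_j|^2d\mu_0\le C_\xi\,t^\beta\ln\Big(2+\frac t{N+1}\Big). \tag{11}
$$

The trial polynomial $\sum_j(-i)^jq_j/j!$ shows that $\mathcal E_N(\mu_0)$ obeys a bound of the same form. For any fixed $\eta\in(0,1)$, the terms $N<\eta t$ therefore contribute $O(\eta t^\nu)$ to $\mathcal M_0$. The terms $N>6t$ contribute $o(1)$, because the Taylor polynomial has an error of at most $|Et|^{N+1}/(N+1)!$. It remains to show that

$$
\mathcal E_N(\mu_0)\le\mathcal E_N(\mu_\gamma)+o(t^\beta) \tag{12}
$$

along every sequence with $t\to\infty$, $\gamma t\to0$, and $\eta t\le N\le6t$.

Let $q$ be optimal for $\mu_\gamma$ and let $\rho=e^{-iEt}-q$, so that $\int|\rho|^2d\mu_\gamma\le C_\eta t^\beta$. Take $F=\Phi_{m'}^{\,p+2}$ with odd $m'\in[t/2,t]$. On $[-2,2]$ we have $|F|^2\le Ct^{-\beta-1}(E^2+\gamma^2)^{-(\beta+1)/2}$ and $\int|F|^2dE\le C/t$. Hence

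$$
\int|Fq|^2\sqrt{4-E^2}\,dE=O(1/t).
$$

Expand $Fq$ in the Chebyshev polynomials $U_n(E/2)$. There are $O(t)$ terms, and these $U_n$ are uniformly bounded on the disc. By Cauchy–Schwarz, $Fq$ is uniformly bounded there, and so is $\rho$.

The functions $\rho(y/t)=\sum_j\rho_jy^j$ thus form a normal family in $|y|<1$. By Fatou's lemma, every limit function is square integrable with the weight $|y|^{-\beta-1}$ on $(-1,1)$. Since $2p\le\beta$, this forces $\rho_j\to0$ for $j\le p$.

Now $\tilde\rho=\rho-\sum_{j\le p}\rho_jq_j$ is again the error of a polynomial of degree at most $N$. By the Schwarz lemma it is $O(|Et|^{p+1})$ on the disc. The region $|E|<\xi/t$ therefore contributes $O(\xi^{2p+2-\beta}t^\beta)$ to $\int|\tilde\rho|^2d\mu_0$. Outside this region $d\mu_0/d\mu_\gamma\to1$ uniformly, so by Eq. (11) the rest is at most $\mathcal E_N(\mu_\gamma)+o(t^\beta)$. Letting $\xi\to0$ gives Eq. (12), and letting $\eta\to0$ gives Eq. (9).

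Choose $\delta$ so small that Eq. (9) holds within a factor $K^{1/3}$ for $t\ge1/\delta$ and $\gamma t\le\delta$, and set $\gamma=\delta/t_{\rm off}$. The terms $N<p$, which were omitted in Eq. (8), are absent for $\nu<4$. Otherwise the trial polynomial $q=1$ bounds their sum by $p^2t^2\int E^2d\mu_\gamma$. Relative to $t^\nu$, and for $t\ge t_{\rm on}$, this is at most

$$
C\,\frac{\ln(Rt_{\rm on})}{t_{\rm on}^2}\quad(\nu=4),\qquad C\,\frac{R^{\nu-4}}{t_{\rm on}^2}\quad(\nu>4).
$$

These terms cost at most another factor $K^{1/3}$ once $t_{\rm on}/\tau_\nu(R)$ exceeds a constant.

Finally, approximate the denominator in Eq. (8) on $[-2,2]$, within a factor $K^{1/3}$, by an even polynomial $S$. By Eq. (7) this changes the variance by at most the same factor at all times, apart from normalization. The Bernstein–Szegő theorem [11] states that a weight $\sqrt{4-E^2}/S(E)$, with $S>0$ on $[-2,2]$ and $\deg S=2L$, has $a_n=1$ for $n\ge L$. This proves (B).

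For odd $\nu$ no approximation is needed, and $(\nu-1)/2$ modified bonds on each side suffice. For $\nu=3$, Eq. (10) gives $c_3=16\pi/3$, while the mass of $\mu_\gamma$ is asymptotically $2\pi/\gamma$. Then $M\simeq8\gamma t^3/3$, which is the cubic law of Ref. [2] with speed $2$ and $\Gamma=2\gamma$.

The rest of the paper proves (D). We first choose the resonance poles, then construct a potential that has them, and finally compute its variance. Fix a small $\epsilon>0$ and an integer $k\ge2$ with $\alpha=2k+1-\nu>0$. Constants may now depend on $\epsilon$, and $o(1)$ refers to $R\to\infty$. With $t_{\rm on}$ as in (D), put

$$
T=t_{\rm off}/\epsilon,\qquad\gamma=1/(\epsilon t_{\rm on}),\qquad d=\gamma\ln^3T,\qquad m=\lceil C_0\ln T\rceil ,
$$

where $C_0\ge5$ is fixed below. Let $F_j\propto\binom mj^{2k}$, $0\le j\le m$, be weights that sum to $1$, and let $S_j=F_0+\dots+F_j$. The poles will be the $N=k(m+1)$ zeros of

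$$
Q(E)=\prod_{j=0}^m(E-z_j)^k,\qquad z_j=jd-i\gamma_j,\qquad\gamma_j=\max\big(1/T,\ \gamma S_j^{1/\alpha}\big). \tag{13}
$$

Their width distribution $\mathcal N(x)=\sum_{\gamma_j\le x}F_j$ obeys

$$
\mathcal N(x)\le(x/\gamma)^\alpha\quad(x>0),\qquad\mathcal N(x)\ge(1-\epsilon)(x/\gamma)^\alpha\quad(1/T\le x\le\gamma). \tag{14}
$$

The first bound is immediate. For the second it suffices that $F_j\le\epsilon S_j$ whenever $S_j>T^{-\alpha}$. Choose $\eta$ so small that, for large $m$, $F_{l-1}/F_l=[l/(m-l+1)]^{2k}\ge1-\epsilon/2$ for all $l\ge(\frac12-2\eta)m$. For $j<(\frac12-\eta)m$, the binomial tail bound gives $S_j\le(m+1)^{2k+1}e^{-4k\eta^2m}$. This is below $T^{-\alpha}$ if $C_0$ is large. For all other $j$ we have $S_j\ge F_j\sum_{0\le l<\eta m}(1-\epsilon/2)^l\ge F_j/\epsilon$, as required.

To describe the sample, set

$$
\omega=2md,\qquad\varrho=4\sqrt N\,\omega,\qquad r=10^3\varrho,\qquad\ell=2\big\lfloor\tfrac1{20}\ln(1/\varrho)\big\rfloor,\qquad L=N(\ell+1).
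$$

Then $|z_j|\le\omega$, $r=T^{-(\nu-2)/\nu+o(1)}$, and $L$ is of order $\ln^2T$. We place single-site wells with potentials $u_j$ at $n=j(\ell+1)$, $0\le j<N$. Each is followed by a barrier of $\ell$ sites and height $W_j\in[100,\infty]$. The potential vanishes for $n\ge L$ and is even in $n$. We work in the even sector, which is a half-infinite chain whose first bond is $\sqrt2$.

Let $\Delta_\ell(x)$ be the determinant of the $\ell\times\ell$ tridiagonal matrix with diagonal entries $x$ and off-diagonal entries $1$. Define

$$
\sigma_j(E)=\frac{\Delta_{\ell-1}(W_j-E)}{\Delta_\ell(W_j-E)},\qquad\kappa_j(E)=\frac1{\Delta_\ell(W_j-E)},
$$

with an extra factor $\sqrt2$ in $\kappa_0$, and put $\sigma_{-1}=\sigma_0$. For $|E|\le4$ the spectrum of a barrier is at a distance of at least $94$. Thus $|\sigma_j^{(l)}|\le l!/94^{l+1}$ and $|\kappa_j'|\le\ell|\kappa_j|/94$. Let $\zeta+\zeta^{-1}=E$ with $|\zeta|<1$. Near $E=0$ we continue $\zeta$ analytically from the upper half plane, so that $\zeta(0)=-i$.

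Eliminating the barriers and the lead from $E-H$ leaves a symmetric tridiagonal $N\times N$ matrix $D(E)$ with

$$
D_{jj}=E-u_j+\sigma_{j-1}+\sigma_j-\delta_{j,N-1}\frac{\kappa_{N-1}^2}{\zeta^{-1}+\sigma_{N-1}},\qquad D_{j,j+1}=-\kappa_j .
$$

The Green function $G_n=\langle\delta_n,(E-H)^{-1}\delta_0\rangle$ is given by $G_0=(D^{-1})_{00}$ and, for $n\ge L$,

$$
G_n=\frac{\zeta^{n-L}\kappa_{N-1}}{\zeta^{-1}+\sigma_{N-1}}\,(D^{-1})_{N-1,0}=\frac{\zeta^{n-L}\,\kappa_0\cdots\kappa_{N-1}}{(\zeta^{-1}+\sigma_{N-1})\det D}. \tag{15}
$$

The matrix $J=-D(0)$ has hoppings $a_j=\kappa_j(0)$, $j\le N-2$, real diagonal entries $e_j$, and an additional term $-ig$ in its last diagonal entry. Here $1/g=\Delta_\ell(W_{N-1})^2+\Delta_{\ell-1}(W_{N-1})^2$. We use these $2N$ numbers as parameters, in the domain

$$
\Omega=\Big\{a_j>0,\ \ g>0,\ \ \sum a_j^2+\sum e_j^2+g^2<\varrho^2\Big\}.
$$

Since $\Delta_\ell(100)\le\varrho^{-0.47}$, each point of $\overline\Omega$ corresponds to unique $W_j\in[100,\infty]$ and $|u_j|\le1$, and $D$ depends continuously on that point. For $|E|\le r$ we have, in operator norm,

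$$
D(E)=ZE-J+O(\ell r^2),\qquad\|J\|\le r/250, \tag{16}
$$

where $Z$ is diagonal with entries in $[1,2]$.

We now show that some point of $\Omega$ has exactly the poles (13) in the disc $|E|<r$. For $0\le\vartheta\le1$, the matrices $D_\vartheta=\vartheta D+(1-\vartheta)(E-J)$ also have the form (16), with $Z$ depending on $\vartheta$. On the circle $|E|=r$,

$$
\det D_\vartheta=\det(ZE-J)\,e^{O(Lr)}. \tag{17}
$$

By Rouché's theorem, $\det D_\vartheta$ has $N$ zeros in the disc. Let $Q_\vartheta$ be the monic polynomial with these zeros. By the argument principle, the sum of their $l$th powers is ${\rm tr}\,(Z^{-1}J)^l+O(Lr^{l+1})$ for $l=1,2$.

Suppose that $Q_\vartheta=Q$. The imaginary part of the relation for $l=1$ gives $g\le2N\gamma+o(\omega)\le\omega$. The real part for $l=2$ gives $\frac14(\sum e_j^2+2\sum a_j^2)-g^2\le N\omega^2+o(\omega^2)$. Hence the parameters lie strictly inside the sphere of radius $\varrho$.

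They cannot lie on a face $a_j=0$ or $g=0$ either. On such a face a barrier is infinite, and $D_\vartheta$ has a decoupled block that is real for real $E$. By the same Rouché argument its determinant has zeros in the disc, and these are symmetric under complex conjugation. This is impossible, because all zeros of $Q$ lie below the real axis.

Thus $Q_\vartheta\ne Q$ on $\partial\Omega$, and the Brouwer degree at $Q$ of the map from parameters to $Q_\vartheta$ does not depend on $\vartheta$. At $\vartheta=0$ we use a known inverse theorem [12]: the map $J\mapsto\det(E-J)$ is a bijection from matrices of the above form with $a_j,g>0$ onto the monic polynomials of degree $N$ with all zeros in the open lower half plane. The preimage of $Q$ lies in $\Omega$ by the same trace bounds. A continuous injection has degree $\pm1$ at points of its image, so $Q_1=Q$ somewhere in $\Omega$. We fix such a point.

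The logarithm of $\det D/(Q\det Z)$ is analytic in the disc. By Eq. (17), it differs on the circle by $O(Lr)$ from $\ln[\det(E-Z^{-1}J)/Q]$. The latter function is analytic outside the disc and vanishes at infinity, so it drops out of Cauchy's formula. Equation (15) then gives, for $|E|\le r/2$ and $L\le n\le3L$,

$$
G_n(E)=(-i)^{n-L}\frac B{Q(E)}\,[1+O(Lr)],\qquad|B|^2=\frac{g\prod_ja_j^2}{(\det Z)^2}, \tag{18}
$$

with a constant $B$. Put

$$
\Lambda=N/d,\qquad\mathcal B=|B|^2\sum_{j=0}^m[d^m\,j!\,(m-j)!]^{-2k}.
$$

At $z_j$, the function $B(E-z_j)^k/Q$ has squared modulus $\mathcal BF_j[1+o(1)]$. It varies by a bounded factor for $|E-z_j|\le1/\Lambda$. Its $l$th Taylor coefficient at $z_j$ is therefore $O(\Lambda^l\sqrt{\mathcal BF_j})$, and the same holds for $(E-z_j)^kG_n$. Note that $\Lambda\gamma=O(\ln^{-2}T)$.

Next we bound $\mathcal B$ from below. Partial fractions, Cauchy–Schwarz, and Eq. (14) give

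$$
\int_{-\infty}^\infty|B/Q|^2dE\le Cm\,\mathcal B\sum_jF_j\gamma_j^{1-2k}\le Cm\,\mathcal B\,\gamma^{-\alpha}T^{\nu-2}.
$$

Let $\mu$ be the spectral measure of $\delta_0$. At $y=r/8$, Eq. (16) yields $\int y^2(y^2+E^2)^{-1}d\mu=-y\,{\rm Im}\,G_0(iy)\ge1/3$. The interval $|E|\le r/2$ thus has weight at least $1/3-1/17$. On this interval $G_0$ is analytic, and $\mu$ has the density $|{\rm Im}\,\zeta|\,|G_L|^2/\pi$. Comparing with Eq. (18), we obtain

$$
\mathcal B\gamma^{-\alpha}\ge c\,T^{2-\nu}/\ln T. \tag{19}
$$

This estimate also shows that the potential is bounded. Since $N=O(\ln T)$, Eqs. (18) and (19) imply

$$
g\prod_ja_j^2\ge|B|^2\ge\mathcal B\,(d^m\,m!/2^m)^{2k}\ge T^{-C}\omega^{2km}.
$$

By the inequality of arithmetic and geometric means, a product of $N'=N-1$ or $N'=N-2$ of the numbers $a_j^2$ is at most $(\varrho^2/N')^{N'}\le T^C\omega^{2km}$. Here we used $N'\ge km$. As $g\le1$, each of $g$ and $a_j$ is at least $T^{-C'}$. Hence $(W_j-2)^\ell\le T^{C''}$. Because $\ell\ge c\ln T$, all heights $W_j$ are bounded independently of $R$.

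It remains to compute the variance. We write $c_n(t)=(2\pi i)^{-1}\oint e^{-iEt}G_n\,dE$, along a rectangle at distance $1/T$ from an interval that contains the spectrum. We need only $t\le T$ and $|n-2L|\le2$. Inside $|E|<r$, push both horizontal sides down to the lower arc of $|E|=r$. The lower side stays on the physical sheet, while the upper side passes to the continued sheet and crosses the poles $z_j$.

On the resulting contour $G_n$ is negligible. For $r\le|E|\le4$ we have $|\kappa_j(E)|\le\kappa_j(0)\,\varrho^{-|E|/940}$. Convexity in $|E|$ gives $\varrho^{1-|E|/470}\le|E|/500$ in this range. With the bound on $\sigma_j'$, this implies $\|D-E\|\le|E|/10$. The Neumann series for $(D^{-1})_{N-1,0}$ starts at order $N-1$, so $G_n=O(10^{-N}/r)=O(T^{-10})$. For $|E|>4$ we have $|G_n|\le|\zeta|^{n-L}T\le3^{1-L}T=O(T^{-10})$.

Evaluating the residues, we find for $-1\le l\le2$

$$
c_{2L+l}(t)=(-i)^l\sum_jw_je^{-iz_jt}\Big[t^{k-1}+O\big(\Lambda(t+\Lambda)^{k-2}+Lr\,t^{k-1}\big)\Big]+O(T^{-10}), \tag{20}
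$$

where $|w_j|^2=\mathcal BF_j[1+o(1)]/[(k-1)!]^2$.

These four amplitudes determine the external variance $M_{\rm ext}=\sum_{n>2L}(n-2L)^2|c_n|^2$. In the lead, define

$$
j_n=-2\,{\rm Im}\,\bar c_nc_{n+1},\qquad\Pi_n=2|c_n|^2-2\,{\rm Re}\,\bar c_{n-1}c_{n+1},\qquad\Theta_n=3j_n+2\,{\rm Im}\,\bar c_{n-1}c_{n+2}.
$$

Equation (1) gives $\partial_t|c_n|^2=j_{n-1}-j_n$, $\partial_tj_n=\Pi_n-\Pi_{n+1}$, and $\partial_t\Pi_n=\Theta_{n-1}-\Theta_n$. Summation by parts yields an exact version of the point-source formula,

$$
M_{\rm ext}(t)=\int_0^t\big[(t-t')^2\,\Theta_{2L}(t')+(t-t')\,\Pi_{2L}(t')\big]\,dt' . \tag{21}
$$

Let $t_{\rm on}\le t\le t_{\rm off}$, and put

$$
\|f\|_t^2=\int_0^t(t-t')^2|f(t')|^2dt',\qquad f_j(t')=t'^{\,k-1}e^{-iz_jt'},\qquad I=\sum_j|w_j|^2\|f_j\|_t^2 .
$$

For fixed $l\ge0$, the quantity $\|t'^{\,l}e^{-\gamma_jt'}\|_t^2$ is comparable to $t^2\min(t,1/\gamma_j)^{2l+1}$, and this minimum is at least $1/\gamma$. Three estimates follow:

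1. The $j$th error term in Eq. (20) has norm $O(\ln^{-2}T)\,|w_j|\,\|f_j\|_t$. The $m+1$ errors together have norm $o(\sqrt I)$.
2. Distinct $f_j$ and $f_{j'}$ differ in frequency by at least $d$. One integration by parts bounds their scalar product by $C(\gamma/d)\|f_j\|_t\|f_{j'}\|_t$. All interference terms together are thus $O(m\gamma/d)\,I=o(I)$.
3. The term with $\Pi_{2L}$ in Eq. (21) is $O(m/t)\,I=o(I)$.

Amplitudes proportional to $(-i)^l$ give $\Theta_{2L}=8|c_{2L}|^2$. Including the $O(T^{-10})$ remainder, we conclude that $M_{\rm ext}=8I\,[1+o(1)]+o(1)$.

With $\varphi(x)=\int_0^1(1-u)^2u^{2k-2}e^{-2xu}du$ we have $\|f_j\|_t^2=t^{2k+1}\varphi(\gamma_jt)$. Therefore

$$
I=[1+o(1)]\,\frac{\mathcal B\,t^{2k+1}}{[(k-1)!]^2}\int_0^\infty\mathcal N(x/t)\,|\varphi'(x)|\,dx . \tag{22}
$$

For $\epsilon\le x\le1/\epsilon$, the argument $x/t$ lies in $[1/T,\gamma]$. By Eq. (14), the integral lies between

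$$
(1-\epsilon)(\gamma t)^{-\alpha}\int_\epsilon^{1/\epsilon}x^\alpha|\varphi'|\,dx\qquad\text{and}\qquad(\gamma t)^{-\alpha}\int_0^\infty x^\alpha|\varphi'|\,dx .
$$

The last integral converges, because $\varphi'=O(x^{-2k})$ and $\alpha<2k-1$. We may therefore fix $\epsilon$ so that the two bounds agree within a factor $K^{1/2}$. Since $2k+1-\alpha=\nu$, the quantity $8I$ equals $At^\nu$ within a factor $K^{1/2}[1+o(1)]$, where $A$ is a fixed multiple of $\mathcal B\gamma^{-\alpha}$. By Eq. (19),

$$
At_{\rm on}^\nu\ge c\,t_{\rm on}^2R^{2-\nu}/\ln T\ge c'\ln^5R\gg L^2 .
$$

Finally, $|\sqrt M-\sqrt{M_{\rm ext}}|\le2L$, so $M=M_{\rm ext}[1+o(1)]$ throughout the window. This proves (D).

Thus every superballistic exponent occurs over arbitrarily many decades, and Eq. (4) gives its earliest onset up to a constant. For bounded potentials a factor $\ln^3R$ remains between (C) and (D). The samples in (B) and (D) are tuned, and we make no claim that typical random samples sustain exponents above $3$.

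---

[1] I. Guarneri, J. Math. Phys. **37**, 5195 (1996).

[2] L. Hufnagel, R. Ketzmerick, T. Kottos, and T. Geisel, Phys. Rev. E **64**, 012301 (2001); cond-mat/0101146.

[3] S. Stützer, T. Kottos, A. Tünnermann, S. Nolte, D. N. Christodoulides, and A. Szameit, Opt. Lett. **38**, 4675 (2013).

[4] Z. Zhang, P. Tong, J. Gong, and B. Li, Phys. Rev. Lett. **108**, 070603 (2012). For the effect of noise see E. Gholami and Z. Mohammaddoust Lashkami, arXiv:1702.05644.

[5] B. P. Nguyen, Q. M. Ngo, and K. Kim, J. Korean Phys. Soc. **68**, 387 (2016).

[6] J. Wang, I. Guarneri, G. Casati, and J. Gong, Phys. Rev. Lett. **107**, 234104 (2011); Q. Zhao, C. A. Müller, and J. Gong, Phys. Rev. E **90**, 022921 (2014).

[7] M. L. Goldberger and K. M. Watson, Phys. Rev. **136**, B1472 (1964). For tight-binding models see S. Garmon, T. Sawada, K. Noba, and G. Ordonez, arXiv:2108.04673.

[8] R. L. Jones, I. V. Ostrovskii, and J. M. Rosenblatt, Ergodic Theory Dynam. Systems **16**, 267 (1996).

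[9] *Lectures on Orthogonal Polynomials for Quantum Complexity*, arXiv:2612.44392, Sec. 3.13.1.

[10] C. F. Dunkl and Y. Xu, *Orthogonal Polynomials of Several Variables* (Cambridge University Press, Cambridge, 2001).

[11] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975), Theorem 2.6.

[12] Yu. Arlinskiĭ and E. Tsekanovskiĭ, J. Funct. Anal. **241**, 383 (2006). The statement also follows from the Hermite–Biehler theorem and the reconstruction of a Jacobi matrix from two interlacing spectra.
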